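# A short proof of the classification of bounded and compact Fock projections between mixed-norm spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Tien recently determined when the Fock projection and the maximal Fock projection are bounded, and when they are compact, between Gaussian mixed-norm spaces with arbitrary exponents in $(0,\infty]$. We give a short, self-contained proof of the full classification. All sufficient conditions come from one slowly varying majorant, and all necessary conditions come from one family of test functions. The proof needs no discretization, special functions or Fock space theory, and it also works in $\mathbb C^n$.

## 1. Introduction

### 1.1. The theorem

For $0<p,q\le\infty$, let $M_p(F,r)$ be the $L^p(d\theta/2\pi)$ quasi-norm of $\theta\mapsto F(re^{i\theta})$. With $dA$ denoting area measure and $1/\infty=0$, put
$$
\|F\|_{p,q}=\big\|M_p(F,|z|)\big\|_{L^q(\mathbb C,\,dA(z))}
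=\big\|(2\pi r)^{1/q}M_p(F,r)\big\|_{L^q((0,\infty),\,dr)} .
$$
Let $L^{p,q}$ be the space of measurable functions for which this is finite.

For $\alpha>0$, the Gaussian mixed-norm space $L^{p,q}_\alpha$ is defined by the quasi-norm $\|fe^{-\alpha|\cdot|^2/2}\|_{p,q}$, which is a constant multiple of the one in [1]. Its subspace of entire functions is $\mathcal F^{p,q}_\alpha$. For $t>0$, the Fock projection and the maximal Fock projection are
$$
P_tf(z)=\frac t\pi\int_{\mathbb C}e^{tz\bar w}f(w)e^{-t|w|^2}dA(w),\qquad
P_t^+f(z)=\frac t\pi\int_{\mathbb C}|e^{tz\bar w}|f(w)e^{-t|w|^2}dA(w).
$$

**Theorem** (Fang–Tien [1, Theorems 1.1 and 1.2]). *Let $t,\alpha,\beta>0$ and $0<p_1,q_1,p_2,q_2\le\infty$. Put*
$$
\Delta=t^2-2\beta t+\alpha\beta,\qquad d_i=\frac1{q_i}-\frac1{p_i}\quad(i=1,2).
$$
*Let $P$ be either $P_t$ or $P_t^+$.*

*(a) $P:L^{p_1,q_1}_\alpha\to L^{p_2,q_2}_\beta$ is bounded if and only if $p_1,q_1\ge1$ and either $\Delta<0$, or*
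$$
\Delta=0,\qquad q_1\le q_2,\qquad d_2\le d_1 .
$$

*(b) $P:L^{p_1,q_1}_\alpha\to L^{p_2,q_2}_\beta$ is compact if and only if $p_1,q_1\ge1$ and either $\Delta<0$, or*
$$
\Delta=0,\qquad q_1<q_2,\qquad d_2<d_1 .
$$

*For $P=P_t$, the target may be replaced by $\mathcal F^{p_2,q_2}_\beta$.*

In [1] the operators are initially defined on bounded functions of compact support. Our proof of necessity uses only such functions. Our proof of sufficiency shows that the integrals converge absolutely for every $f$ in the source space. No density argument is needed in either direction.

### 1.2. Previous work

The classical $L^p$ theory is in Zhu's book [7, §2.2]. Liu [3] studied Fock projections on mixed-norm spaces. Liu, Shi and Wei [4] proved (a) when all four exponents are at least $1$. As described in [1], they use continuous radial kernel estimates and test on monomials and exponentials.

To my knowledge, [1] contains the only previous proof of the full theorem. It has three parts.

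- **Upper bounds.** An angular Young inequality and Bessel asymptotics give an estimate on each annulus. This reduces the problem to "drifted Gaussian" sequence operators, which are compared with diagonal operators.
- **Lower bounds.** Four test families are used, with Stirling's formula, a point evaluation estimate, and a sharp kernel norm estimate quoted from [4].
- **Compactness.** Source truncations handle $P_t^+$, and a separate argument transfers compactness to $P_t$.

Two other results give parts of the sufficiency in (a). The embedding theorem for the spaces $\mathcal F^{p,q}_\alpha$ [2, Theorem 1.2] allows one to change the target exponents for $P_t$, though not for $P_t^+$. After the normalization in §2, a convolution inequality of D'Ancona and Lucà [5, Corollary 1.4] covers the case $\Delta=0$, $1<q_1\le q_2<\infty$. Its proof rests on sharp estimates of kernel integrals over spheres.

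None of these results is used below.

### 1.3. What is new

The contribution is the proof, which makes three simplifications.

1. **One majorant.** In the critical case $\Delta=0$, we dominate the normalized output by $u=e^{-|\cdot|}*|F|$. Rotation invariance bounds $u$ in the *source* norm. Because the kernel is exponential rather than Gaussian, $u$ changes by at most a factor $e$ over unit distances, and this allows an immediate passage to the target norm. We never estimate the integral of a kernel over a circle.
2. **One test family.** We test on $N$ small boxes equally spaced on a circle. The resulting inequality (10) contains every necessary condition.
3. **One argument for both operators.** The two kernels differ only by a phase, which we carry through the proof. No transfer of compactness is needed.

The tools are the inequalities of Hölder and Minkowski, Fatou's lemma and the Arzelà–Ascoli theorem. Section 5 extends the theorem to $\mathbb C^n$, which is not treated in [1].

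Several underlying ideas are classical or borrowed. Lemma 2 is the usual mechanism behind Nikol'skii-type inequalities. Averaging over rotations is standard for radial–angular norms; compare [5]. Testing on separated translates goes back at least to Hörmander [6], and the phases in our test functions are those of the Weyl translations of Fock space. Thin sets are used in [1] to force $p_1,q_1\ge1$. The standard link between compactness, locally uniform convergence and small tails is also used there.

## 2. Normalization

Write $X=L^{p_1,q_1}$ and $Y=L^{p_2,q_2}$. Their quasi-norms are monotone in $|F|$, satisfy a quasi-triangle inequality, and are finite on bounded functions of compact support. By Fatou's lemma, applied twice, $\|G\|_Y\le\liminf\|G_n\|_Y$ whenever $G_n\to G$ pointwise. We take Borel representatives of all functions. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the seven parameters of the theorem.

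Put
$$
\delta=\frac{\Delta}{t^2},\qquad
\kappa=\frac1{q_2}-\frac1{q_1}+\Big(\frac1{p_1}-\frac1{p_2}\Big)_+
=\max\Big\{\frac1{q_2}-\frac1{q_1},\ d_2-d_1\Big\}.
$$

Let $\lambda=\sqrt{2\beta}/t$ and $\sigma=\sqrt{2/\beta}$. The substitutions
$$
F(w)=f(\lambda w)e^{-\alpha|\lambda w|^2/2},\qquad G(z)=g(\sigma z)e^{-|z|^2}
$$
identify $L^{p_1,q_1}_\alpha$ with $X$ and $L^{p_2,q_2}_\beta$ with $Y$, multiplying the quasi-norms by constants. Since $t\sigma\lambda=2$ and $(t-\alpha/2)\lambda^2=1-\delta$,
$$
e^{-|z|^2}P_tf(\sigma z)=\frac{t\lambda^2}{\pi}\int_{\mathbb C}e^{2z\bar w-|z|^2-|w|^2+\delta|w|^2}F(w)\,dA(w).
$$
For $P_t^+$ the kernel is replaced by its modulus. Thus $P$ becomes a constant multiple of
$$
TF(z)=\int_{\mathbb C}K(z,w)F(w)\,dA(w),\qquad
K(z,w)=e^{-|z-w|^2+\delta|w|^2+ib\operatorname{Im}(z\bar w)},
$$
where $b=2$ for $P_t$ and $b=0$ for $P_t^+$. Parts (a) and (b) now read as follows.

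> $T:X\to Y$ is bounded if and only if $p_1,q_1\ge1$ and either $\delta<0$, or $\delta=0$ and $\kappa\le0$. It is compact if and only if the same holds with $\kappa<0$ in place of $\kappa\le0$.

## 3. Sufficiency

Throughout this section, $p_1,q_1\ge1$ and $\delta\le0$.

### 3.1. The majorant

For $F\in X$ define
$$
u(z)=\int_{\mathbb C}e^{-|z-w|}\,|F(w)|\,dA(w).
$$
The triangle inequality gives
$$
u(z)\le e^{|z-z'|}\,u(z')\qquad(z,z'\in\mathbb C).\tag{1}
$$

**Lemma 1.** *We have $u(0)\lesssim\|F\|_X$ and $\|u\|_X\lesssim\|F\|_X$.*

*Proof.* Put $F^\circ(w)=M_{p_1}(F,|w|)$, so that $\|F^\circ\|_{L^{q_1}(\mathbb C)}=\|F\|_X$. Rotating the variable of integration gives
$$
u(e^{i\theta}z)=\int_{\mathbb C}e^{-|z-w|}\,|F(e^{i\theta}w)|\,dA(w).
$$
Take $L^{p_1}(d\theta/2\pi)$ norms. By Minkowski's integral inequality,
$$
M_{p_1}(u,|z|)\le\big(e^{-|\cdot|}*F^\circ\big)(z).
$$
At $z=0$, Hölder's inequality gives the first claim. Taking $L^{q_1}(\mathbb C)$ norms gives the second, since convolution with an integrable function is bounded on $L^{q_1}(\mathbb C)$. ∎

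**Lemma 2.** *Let $J\subset\mathbb R$ be a closed interval of length at least $1$, possibly unbounded, and let $B\ge1$. Suppose that $v:J\to[0,\infty)$ is measurable and that $v(x)\le Bv(y)$ whenever $|x-y|\le1$. Then*
$$
\|v\|_{L^q(J)}\le B\,\|v\|_{L^p(J)}\qquad(0<p\le q\le\infty).
$$

*Proof.* Each $x\in J$ lies in a subinterval of length $1$, on which $v\ge v(x)/B$. Hence $\|v\|_\infty\le B\|v\|_p$. For $q<\infty$ it follows that $\int_Jv^q\le\|v\|_\infty^{q-p}\|v\|_p^p\le B^q\|v\|_p^q$. ∎

### 3.2. The local estimate

Fix $\rho>0$. For $|z|\le\rho$ and all $w$,
$$
|K(z,w)|+|\nabla_zK(z,w)|\le\big(1+2|z-w|+2|w|\big)e^{-|z-w|^2}\le C_\rho\,e^{-2|w|}.\tag{2}
$$
By Lemma 1, $\int e^{-|w|}|F|\,dA=u(0)\lesssim\|F\|_X$. So the integral defining $TF$ converges absolutely, and
$$
\{TF:\|F\|_X\le1\}\ \text{ is uniformly bounded and uniformly Lipschitz on every disc.}\tag{3}
$$

### 3.3. The tail estimate

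For $R\ge1$ let
$$
\varepsilon(R)=\sup_{\|F\|_X\le1}\big\|\mathbf 1_{\{|z|>R\}}TF\big\|_Y .
$$

**Lemma 3.** *If $\delta<0$, then $\varepsilon(R)\lesssim e^{-R/2}$. If $\delta=0$ and $\kappa\le0$, then $\varepsilon(R)\lesssim R^\kappa$.*

*Proof.* Let $\|F\|_X\le1$.

Suppose first that $\delta<0$. Since $-x^2\le1-x$ and $\delta y^2\le|\delta|^{-1}-2y$,
$$
|K(z,w)|\lesssim e^{-|z-w|-2|w|}\le e^{-|z|}e^{-|w|}.
$$
Hence $|TF(z)|\lesssim e^{-|z|}u(0)\lesssim e^{-|z|}$. The claim follows because $e^{-|z|/2}\in Y$.

Now suppose that $\delta=0$ and $\kappa\le0$. Then $|TF|\le e\,u$ and $q_1\le q_2$. For $r\ge1$ we have
$$
M_{p_2}(u,r)\lesssim r^{(1/p_1-1/p_2)_+}M_{p_1}(u,r).\tag{4}
$$
If $p_2\le p_1$, this is Hölder's inequality. If $p_1<p_2$, it is Lemma 2 applied to $x\mapsto u(re^{ix/r})$ on $[0,2\pi r]$. Indeed, this function satisfies the hypothesis with $B=e$ by (1), and its $L^p$ norm is $(2\pi r)^{1/p}M_p(u,r)$.

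Put $v(r)=r^{1/q_1}M_{p_1}(u,r)$. Then (4) reads
$$
r^{1/q_2}M_{p_2}(u,r)\lesssim r^\kappa v(r)\qquad(r\ge1).\tag{5}
$$
By (1), $v$ satisfies the hypothesis of Lemma 2 on $[1,\infty)$ with $B=2e$. Using (5), Lemma 2 and Lemma 1 in turn, we get
$$
\big\|\mathbf 1_{\{|z|>R\}}u\big\|_Y
\lesssim R^\kappa\|v\|_{L^{q_2}[1,\infty)}
\lesssim R^\kappa\|v\|_{L^{q_1}[1,\infty)}
\lesssim R^\kappa\|u\|_X
\lesssim R^\kappa .\qquad∎
$$

### 3.4. Boundedness and compactness

In both cases of Lemma 3 we have $\varepsilon(1)<\infty$. Together with (3) on the unit disc, this shows that $T$ is bounded.

Suppose now that $\delta<0$, or that $\delta=0$ and $\kappa<0$. Then $\varepsilon(R)\to0$. Let $\|F_n\|_X\le1$. By (3) and the Arzelà–Ascoli theorem, after passing to a subsequence, $TF_n$ converges locally uniformly to a continuous function $G$. Fatou's lemma gives $\|\mathbf 1_{\{|z|>R\}}G\|_Y\le\varepsilon(R)$. Hence $G\in Y$ and
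$$
\|TF_n-G\|_Y\lesssim\big\|\mathbf 1_{\{|z|\le R\}}(TF_n-G)\big\|_Y+\varepsilon(R).
$$
Letting $n\to\infty$ and then $R\to\infty$ shows that $TF_n\to G$ in $Y$. So $T$ is compact.

Finally, by (2), the integrand defining $P_tf(z)$ is dominated locally uniformly in $z$, so $P_tf$ is entire. The limit just constructed is locally uniform, so for $P_t$ it too corresponds to an entire function. Thus both conclusions hold for $P_t$ with target $\mathcal F^{p_2,q_2}_\beta$.

## 4. Necessity

Now $\delta\in\mathbb R$ and all four exponents are arbitrary.

### 4.1. The test functions

Fix integers $1\le N\le R$ and numbers $0<h,k\le\frac14$. For $j\in\mathbb Z/N\mathbb Z$, let $a_j=Re^{2\pi ij/N}$ and
$$
D_j=\{z:|z-a_j|\le\tfrac12\},\qquad
Q_j=\big\{se^{i(2\pi j/N+\phi)}:R\le s\le R+h,\ 0\le\phi\le k/R\big\}.
$$
Each point of $Q_j$ is within $h+k\le\frac12$ of $a_j$, so $Q_j\subset D_j$. All the boxes $Q_j$ have the same area $S\ge hk$.

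If $j$ and $l$ have cyclic distance $m$, where $1\le m\le N/2$, then $|a_j-a_l|=2R\sin(\pi m/N)\ge4m$. Therefore
$$
\operatorname{dist}(D_j,D_l)\ge3m.\tag{6}
$$
In particular, the boxes are disjoint. Their union $E_{h,k}$ meets each circle of radius $s\in[R,R+h]$ in arcs of total angle $Nk/R$. So for $(p,q)=(p_1,q_1)$ or $(p_2,q_2)$,
$$
\|\mathbf 1_{E_{h,k}}\|_{p,q}\asymp(Nk/R)^{1/p}(Rh)^{1/q}.\tag{7}
$$

Our test function is the bounded, compactly supported function
$$
F(w)=e^{-\delta|w|^2}\sum_je^{ib\operatorname{Im}(w\bar a_j)}\,\mathbf 1_{Q_j}(w).\tag{8}
$$

**Lemma 4.** *We have $|TF|\ge S/4$ on every disc $D_l$.*

*Proof.* Let $z\in D_l$ and write $a=a_l$. We use the identity
$$
\operatorname{Im}(z\bar w)+\operatorname{Im}(w\bar a)-\operatorname{Im}(z\bar a)=\operatorname{Im}\big((z-a)\overline{(w-a)}\big).\tag{9}
$$
For $w\in Q_l$, the right side has modulus at most $\frac14$, and $|z-w|\le1$. Since $b\in\{0,2\}$,
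$$
\operatorname{Re}\Big(e^{-ib\operatorname{Im}(z\bar a)}K(z,w)F(w)\Big)\ge e^{-1}\cos\tfrac12>0.3\qquad(w\in Q_l).
$$
So the contribution of $Q_l$ to $TF(z)$ has modulus at least $0.3\,S$.

On every box, $|K(z,w)F(w)|=e^{-|z-w|^2}$. At most two indices have a given cyclic distance from $l$. By (6), the other boxes therefore contribute at most $2S\sum_{m\ge1}e^{-9m^2}<0.05\,S$ in modulus. ∎

Put $\mu_R=\min_{R\le s\le R+1}e^{\delta s^2}$. The discs $D_l$ cover $E_{1/4,1/4}$, so
$$
|TF|\ge\tfrac14hk\,\mathbf 1_{E_{1/4,1/4}},\qquad |F|\le\mu_R^{-1}\,\mathbf 1_{E_{h,k}} .
$$
By (7) we obtain, with a constant independent of $R,N,h,k$,
$$
\boxed{\ \frac{\|TF\|_Y}{\|F\|_X}\ \gtrsim\ \mu_R\;h^{1-\frac1{q_1}}\;k^{1-\frac1{p_1}}\;R^{\frac1{q_2}-\frac1{q_1}}\Big(\frac RN\Big)^{\frac1{p_1}-\frac1{p_2}}.\ }\tag{10}
$$

### 4.2. The conditions for boundedness

Suppose that $T$ is bounded. Take $R=N=1$ in (10). Letting $h\to0$ with $k$ fixed gives $q_1\ge1$. Letting $k\to0$ with $h$ fixed gives $p_1\ge1$.

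Next take $h=k=\frac14$. Choose $N=1$ if $p_1\le p_2$, and $N=R$ otherwise. Let $F_R$ be the function (8), normalized so that $\|F_R\|_X=1$. Then (10) becomes
$$
\|TF_R\|_Y\gtrsim\mu_RR^\kappa .\tag{11}
$$
For $\delta\ge0$ we have $\mu_R=e^{\delta R^2}$. Letting $R\to\infty$ shows that $\delta\le0$, and that $\kappa\le0$ if $\delta=0$. This completes the proof of (a).

### 4.3. The conditions for compactness

Compact operators are bounded. So it remains only to show that $T$ is not compact when $p_1,q_1\ge1$ and $\delta=\kappa=0$.

In this case (11) gives $\|TF_R\|_Y\gtrsim1$. On the other hand, $F_R$ vanishes on $\{|w|<R\}$. By (2) and Lemma 1, for each $\rho>0$,
$$
\sup_{|z|\le\rho}|TF_R(z)|\le C_\rho e^{-R}\int_{\mathbb C}e^{-|w|}|F_R(w)|\,dA(w)\lesssim C_\rho e^{-R}\longrightarrow0 .
$$
If a subsequence of $(TF_R)$ converged in $Y$, its limit would therefore vanish almost everywhere on every disc. This contradicts $\|TF_R\|_Y\gtrsim1$. So $T$ is not compact, and the theorem is proved. ∎

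## 5. A by-product: several variables

On $\mathbb C^n$, let $M_p(F,r)$ be the $L^p$ mean over the sphere of radius $r$. Define the spaces and operators as in §1.1, with volume measure, $\langle z,w\rangle$ and $(t/\pi)^n$ in place of $dA$, $z\bar w$ and $t/\pi$. In particular, $\|F\|_{p,q}=\|M_p(F,|z|)\|_{L^q(\mathbb C^n)}$.

**Corollary.** *The theorem holds in $\mathbb C^n$, with the same conditions, for every $n\ge1$.*

*Proof.* Put $\nu=2n-1$, and let constants depend also on $n$. The reduction to $T$, the estimates (1)–(3) and the identity (9) carry over directly. Three changes are needed.

*The majorant.* In Lemma 1, replace $e^{i\theta}$ by a unitary matrix and $d\theta/2\pi$ by Haar probability measure on $U(n)$. This group acts transitively on spheres, so the proof is the same.

*The tails.* The proof of Lemma 2 works, with a modified constant, on any metric measure space whose unit balls have measure bounded below. This holds uniformly for spheres of radius $r\ge1$ with surface measure. Hence (4) holds with the factor $r^{\nu(1/p_1-1/p_2)_+}$. Taking $v(r)=r^{\nu/q_1}M_{p_1}(u,r)$ gives Lemma 3 with $R^{\nu\kappa}$ in place of $R^\kappa$.

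*The test functions.* Let $a_1,\dots,a_N$ lie on the sphere of radius $R$, at mutual distances at least $L$, where $L\ge2$ is an integer. By volume comparison, $O(m^{2n})$ of them lie within distance $m+1$ of a given $a_l$. Hence
$$
\sum_{j\ne l}e^{-(|a_j-a_l|-1)^2}\lesssim\sum_{m\ge L}m^{2n}e^{-(m-1)^2}.
$$
Fix $L=L(n)$ so large that the left side is always less than $0.05$. Use the boxes
$$
Q_j=\{s\xi:\ R\le s\le R+h,\ |\xi|=1,\ |\xi-a_j/R|\le k/R\}.
$$
They lie in the balls of radius $\frac12$ about the $a_j$ and have a common volume $S\asymp hk^\nu$. Lemma 4 then holds with the same proof, and (7) becomes
$$
\|\mathbf 1_{E_{h,k}}\|_{p,q}\asymp(Nk^\nu/R^\nu)^{1/p}(R^\nu h)^{1/q}.
$$
So (10) holds with the same $\mu_R$, and with $k^\nu$ and $R^\nu$ in place of $k$ and $R$ in the other factors. Take either a single point or a maximal $L$-separated set, for which $N\asymp R^\nu$. This gives (11) with $R^{\nu\kappa}$.

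Since $\nu\kappa$ has the same sign as $\kappa$, the arguments of §§3.4, 4.2 and 4.3 give the same conditions. ∎

## References

[1] X. Fang and P. T. Tien, *Fock projections between Gaussian mixed-norm spaces: full-range boundedness and compactness*, arXiv:2610.41461 (2026).

[2] X. Fang and P. T. Tien, *Sharp Gaussian mixed-norm theory for Fock spaces*, arXiv:2609.26821 (2026).

[3] Y. Liu, *Fock projections on mixed norm spaces*, Mediterr. J. Math. (2024).

[4] Liu, Shi and Wei, *Boundedness of Fock projections between mixed norm spaces*; cited here as described in [1].

[5] P. D'Ancona and R. Lucà, *Stein–Weiss and Caffarelli–Kohn–Nirenberg inequalities with angular integrability*, J. Math. Anal. Appl. 388 (2012); arXiv:1105.5930.

[6] L. Hörmander, *Estimates for translation invariant operators in $L^p$ spaces*, Acta Math. 104 (1960), 93–140.

[7] K. Zhu, *Analysis on Fock Spaces*, Graduate Texts in Mathematics 263, Springer, 2012.
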